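\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Quadratic rational maps over Puiseux series]{Quadratic rational maps over
Puiseux series:\\ a short proof of Kiwi's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Puiseux series, Berkovich line, Julia sets, laminations}
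\subjclass[2020]{Primary: 37P50; Secondary: 37F20}

\begin{abstract}
We give a short proof of Kiwi's three theorems on the dynamics of quadratic
rational maps over the completed field of Puiseux series.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\LL$ be the completion of the field of Puiseux series with complex
coefficients. A rational map over $\LL$ acts on the Berkovich projective line
$\Pb$, and this action records how families of complex rational maps degenerate.
In degree two it was determined completely by Kiwi~\cite{Kiw}. The purpose of this
paper is to give a simpler proof of his three main theorems, which we now state.

We write $\HH=\Pb\setminus\mathbb{P}^1(\LL)$, and denote the Julia and Fatou sets of
$f$ by $J(f)$ and $F(f)$ (see Section~\ref{s:prelim}). A map is {\sf simple} if its
Julia set is a single point. At a type II point $x$ of period $p$, the action of $f^p$
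on the directions at $x$ is a complex rational map $T_xf^p$. The orbit of $x$ is
{\sf repelling} if this map has degree at least two, and {\sf indifferent} otherwise.

\begin{introtheorem}\label{t:1}
Let $f\in\LL(z)$ be quadratic and not simple. Then $J(f)\cap\HH$ has exactly one of
the following forms.
\begin{enumerate}
\item It is empty.
\item It is the grand orbit of an indifferent periodic orbit.
\item It is the grand orbit of a repelling orbit $\cO$ of period $q\ge2$, and at each
$x\in\cO$ the map $T_xf^q$ is quadratic and has a multiple fixed point.
\item It is the union of the grand orbits of an orbit $\cO$ as in {\rm(3)} and of an
orbit $\cO'$ of period $q'>q$. At each $x\in\cO'$ the map $T_xf^{q'}$ is conjugate to a
quadratic polynomial.
\end{enumerate}
\end{introtheorem}

The second theorem concerns Fatou components. The {\sf basin} of a periodic orbit is
the interior of the set of points whose orbits converge to it. A component of period $p$
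on which $f^p$ is bijective is a {\sf Rivera domain}. A fixed Rivera domain other than a
ball is {\sf starlike} if the convex hull of its boundary is a finite tree with at most
one branch point and exactly one fixed point.

\begin{introtheorem}\label{t:2}
Let $f\in\LL(z)$ be quadratic and not simple. A Fatou component that is not eventually
periodic is a ball or an annulus, and lies in the basin of a periodic orbit in
$J(f)\cap\HH$. Exactly one of the following holds.
\begin{enumerate}
\item $J(f)\cap\HH$ is empty, and $F(f)$ is a single totally invariant component, the
basin of a rigid attracting fixed point.
\item $J(f)\cap\HH$ is the grand orbit of an indifferent fixed point, and all periodic
Fatou components are fixed Rivera domains and open balls.
\item $J(f)\cap\HH$ is the grand orbit of an indifferent orbit of period at least two.
There is only one periodic Fatou component, and it is a starlike Rivera domain.
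\item $J(f)\cap\HH$ is the grand orbit of one or two repelling orbits. There is only one
fixed Fatou component. It is a starlike Rivera domain, bounded by the repelling orbit of
least period. All other periodic Fatou components are open balls.
\end{enumerate}
\end{introtheorem}

The third theorem gives topological models. An abstract $\alpha$-lamination $\lambda$ is
an equivalence relation on $\RZ$, modelled on the landing pattern of the rays of a complex
quadratic polynomial. It determines a tree $\cT^\infty(\lambda)$ on which angle doubling
$m_2$ acts. The definitions are recalled in Section~\ref{s:lam}.

\begin{introtheorem}\label{t:3}
Let $f\in\LL(z)$ be quadratic and not simple. Exactly one of the following holds.
\begin{enumerate}
\item $J(f)\cap\HH$ is empty, and $f|_{J(f)}$ is topologically conjugate to the full
shift on two symbols.
\item $J(f)\cap\HH$ contains an indifferent periodic orbit, and $f|_{J(f)}$ is
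topologically conjugate to a subshift of finite type.
\item $J(f)\cap\HH$ contains a repelling periodic orbit, and the convex hull
$\widehat{J(f)}$ is totally invariant. Let $U_0$ be the fixed Rivera domain.
\begin{enumerate}
\item If no critical orbit enters $U_0$, then $f$ on $\widehat{J(f)}$ is topologically
conjugate to $m_2$ on $\cT^\infty(\lambda)$ for an abstract $\alpha$-lamination $\lambda$.
\item If a critical orbit enters $U_0$, then $f$ on $\widehat{J(f)}$ is topologically
semiconjugate to $m_2$ on $\cT^\infty(\lambda)$ for an $\alpha$-lamination $\lambda$. The
semiconjugacy restricts to a conjugacy on $J(f)$.
\end{enumerate}
\end{enumerate}
\end{introtheorem}

The proof in~\cite{Kiw} starts from Rivera-Letelier's classification of periodic Fatou
components and his fixed point formula. It excludes wandering points of $J(f)\cap\HH$ by
means of a puzzle with half-integer levels, marked grids and a weakened third tableau rule.
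The statements on periodic orbits were later extended to bicritical maps by
Arfeux~\cite{Arf} and by Nie and Pilgrim~\cite{NP}. Wandering domains outside basins were
excluded by Benedetto~\cite{Ben05} for maps defined over a discretely valued subfield, and
by Trucco~\cite{Tru} for polynomials. We know of no other proof of the three theorems in
full.

Our proof is shorter for three reasons. First, unless $f$ has an attracting fixed point, we
write it as an affine map composed with $z+1/z$. The Rivera domain, its boundary cycle and
the return map are then read off from the affine map, and no structure theory is needed.
The normal forms are Milnor's~\cite{Mil93}, and Doyle, Jacobs and Rumely~\cite{DJR} used
them over non-Archimedean fields. The return map is the limit found by Epstein~\cite{Eps}
for complex maps.

Second, we replace the puzzle by the edges of one simplicial tree. The map doubles the
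length of an edge on the critical segment and preserves the length of every other edge. One
observation about first returns (Lemma~\ref{l:prefix}) then takes the place of the grids
and their rules. The tree appears in~\cite{Kiw}, where it serves only for
Theorem~\ref{t:3}. Finding two children for each critical piece is the idea of Branner,
Hubbard and Yoccoz~\cite{BH,Hub}. Selecting children through first returns is familiar from
work such as~\cite{AKLS}.

Third, for the model we realize each finite level by a single angle and conclude by
compactness, so no compatible families of conjugacies have to be carried along. The model
is Kiwi's, as are the ideas of lifting a conjugacy and of moving the angle without
disturbing the postcritical part of the tree. We use the definitions of~\cite{Kiw} but none
of its results.

\medskip
The paper is organized as follows. Section~\ref{s:prelim} lists the standard facts that we
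use, and Section~\ref{s:normal} gives the normal forms. Section~\ref{s:easy} treats maps
with no repelling orbit in $\HH$. Section~\ref{s:rep} treats the remaining maps and ends
with the proofs of Theorems~\ref{t:1} and~\ref{t:2}. Laminations are introduced in
Section~\ref{s:lam}, and Theorem~\ref{t:3} is proved in Section~\ref{s:model}.

\section{Rational dynamics over the Berkovich projective line}\label{s:prelim}

In this section we collect textbook material; see~\cite[Chapters 2, 9, 10]{BR}
or~\cite{Ben19}. The residue of $a\in\LL$ with $|a|\le1$ is written $\tilde a\in\CC$. Balls,
and sets defined by inequalities, are taken in $\Pb$.

\subsection{The Berkovich line}
The space $\Pb$ is compact, Hausdorff and uniquely arcwise connected. The {\sf rigid} points,
those of $\mathbb{P}^1(\LL)$, are endpoints, and a connected set of rigid points has at most
one element. The hyperbolic metric $\dist$ makes $\HH$ a real tree on which M\"obius maps act
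isometrically.

The components of $\Pb\setminus\{x\}$ are the {\sf directions} at $x$. Every neighborhood of
$x$ contains all but finitely many of them. At a type II point they are open balls,
parametrized by $\mathbb{P}^1(\CC)$. If $X$ is closed and connected, each component of
$\Pb\setminus X$ is a direction at a point of $X$. Collapsing these components gives a
continuous retraction onto $X$.

\subsection{Quadratic maps}\label{ss:quad}
A nonconstant rational map is continuous and open, and preserves types. It maps each
component of the preimage of a connected open set onto that set. A rational bijection between
balls is an isometry, and takes balls to balls and annuli to annuli.

A quadratic map $f$ is $z^2$ up to coordinate changes in source and target. Since the residue
characteristic is not $2$, this gives the following picture. The map $f$ is the quotient by a
M\"obius involution $\iota$, whose fixed set is the segment $C$ joining the critical points.
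The local degree is $2$ on $C$ and $1$ elsewhere. The segment $C$ is mapped bijectively onto
$V=f(C)$, with lengths doubled. Each component of $\Pb\setminus C$ is mapped isometrically
onto a component of $\Pb\setminus V$. In particular, over a ball without critical values, $f$
has two inverse branches whose images are disjoint balls.

\subsection{The Julia and Fatou sets}\label{ss:julia}
A point lies in $J(f)$ if the iterates of each of its neighborhoods together omit at most two
points. The Julia set is nonempty, closed and totally invariant, and Fatou components map onto
Fatou components. A map with good reduction is simple. A rigid attracting periodic point lies
in $F(f)$. A periodic point in $\HH$ whose return map has local degree $d\ge2$ is a type II
point of $J(f)$, and its tangent return map has degree $d$.

A direction at a Julia point is a Fatou component if it is contained in $F(f)$. If its iterates
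are pairwise distinct directions at the points of a periodic orbit, then it lies in the basin
of that orbit.

\section{Normal forms and the fixed Rivera domain}\label{s:normal}

The aim of this section is to divide quadratic maps into three explicit families.

\begin{proposition}\label{p:normal}
A quadratic map that is not simple is conjugate to one of
\begin{align}
f(z)&=\frac{z(z+\mu)}{\nu z+1}, && |\nu|<1<|\mu|,\label{e:I}\\
f(z)&=M(z+1/z), && M(z)=az+b,\quad |a|=1<|b|.\label{e:II}
\end{align}
\end{proposition}

\begin{proof}
Some rigid fixed point has a multiplier $\nu$ with $|\nu|\le1$. Otherwise the three fixed
points are distinct, and the index formula $\sum 1/(1-\nu_i)=1$ contradicts the ultrametric
inequality. Put this point at $\infty$. If $|\nu|<1$, put another fixed point at $0$ and
rescale to get the formula in~\eqref{e:I}. Its resultant is $1-\mu\nu$, so $|\mu|\le1$ would
give good reduction. If $|\nu|=1$, put the other preimage of $\infty$ at $0$ and rescale to get
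the formula in~\eqref{e:II}, with $a=1/\nu$. Here $|b|\le1$ would give good reduction.
\end{proof}

Let $f$ be as in~\eqref{e:II}, so that $\iota(z)=1/z$ and $C=[-1,1]$. Let $q$ be the
multiplicative order of $\tilde a$ if this is finite, and let $q=1$ otherwise. Put
\[
b_n=M^n(0)=b(1+a+\dots+a^{n-1}),\qquad r=\max(1,|b_q|),\qquad B_j=\{|z-b_j|\le r\}.
\]
If $q=1$, then $r=|b|>1$. If $q\ge2$, then $r<|b|=|b_i-b_j|$ for $0\le i<j<q$. In both cases
$B_0,\dots,B_{q-1}$ are disjoint and $M$ permutes them cyclically, so we read indices modulo
$q$. Let $\xi_j$ be the boundary point of $B_j$, and put
\[
\cO=\{\xi_0,\dots,\xi_{q-1}\},\qquad U_0=\Pb\setminus(B_0\cup\dots\cup B_{q-1}).
\]
For $q\ge2$ the convex hull $\cA_0$ of $\cO$ is a star with $q$ legs. Its center $\vartheta$ is
the boundary point of $\{|z|\le|b|\}$.

\begin{lemma}\label{l:affine}
The map $f$ permutes $\cO$ cyclically and maps $U_0$ bijectively onto itself. For $q\ge2$ it
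permutes the legs of $\cA_0$ cyclically and isometrically. If $D\subset B_j$ is a direction at
$\xi_j$ disjoint from $\{|z|\le1\}$, then $f$ maps $D$ bijectively onto $M(D)$.
\end{lemma}

\begin{proof}
The map $z+1/z$ is a bijection of $\{|z|>1\}$ that moves each finite rigid point by less than
$1$. So it preserves each ball of radius at least $1$ in this set, and each set $\{|z|>s\}$
with $s\ge1$. Therefore $f$ acts as $M$ does on all the sets in the statement.
\end{proof}

In particular $U_0\subset F(f)$. We will see that $\cO\subset J(f)$. Hence $U_0$ is a fixed
Rivera domain, which is an open ball if $q=1$ and is starlike if $q\ge2$. The three families
are~\eqref{e:I}, \eqref{e:II} with $r>1$, and~\eqref{e:II} with $r=1$.

\section{Maps without a repelling periodic orbit in $\HH$}\label{s:easy}

Here we describe the first two families. In both, the Julia set is coded by two inverse
branches.

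\subsection{An attracting fixed point}

\begin{proposition}\label{p:attr}
Let $f$ be as in~\eqref{e:I}. Then $J(f)$ consists of rigid points and is topologically
conjugate to the full shift on two symbols. The Fatou set is connected and is the basin of
$\infty$.
\end{proposition}

\begin{proof}
Let $B=\{|z|\le|\mu|\}$. In the coordinate $w=1/z$ the map is $w(w+\nu)/(\mu w+1)$, so the
complement of $B$ lies in the basin of $\infty$. The preimages of a rigid point $y\in B$ are the
roots of $z^2+(\mu-\nu y)z-y$. The middle coefficient has absolute value $|\mu|$. So one root
has $|z|\le1$, and the other has $|z+\mu|\le\max(1,|\mu\nu|)<|\mu|$.

Thus $B$ contains no critical value, and the inverse branches map it isometrically onto two
disjoint smaller balls. On these balls $f$ lowers the distance to $\partial B$ by a definite
amount. Hence no point of $\HH$ stays in $B$ forever. The points with a given itinerary form a
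nested intersection of closed balls, which must then be a single rigid point. So the set $K$ of
points that stay in $B$ is conjugate to the full shift. Its complement is connected and is the
basin of $\infty$. Finally $J(f)$ is a nonempty closed backward invariant subset of $K$, so it
equals $K$.
\end{proof}

\subsection{An indifferent periodic orbit}

\begin{proposition}\label{p:indiff}
Let $f$ be as in~\eqref{e:II} with $r>1$. Then $\cO$ is indifferent, $J(f)\cap\HH$ is its grand
orbit, and $J(f)$ is topologically conjugate to a subshift of finite type. Apart from $U_0$
there is at most one periodic Fatou component. It occurs only if $q=1$, and it is an open ball
and a fixed Rivera domain. Every component that is not eventually periodic is a ball or an
annulus in the basin of $\cO$.
\end{proposition}

\begin{proof}
Let $W_n=M^n(\{|z|<r\})$ for $n\in\ZZ$. In the coordinate $z/b_q$, the map $M^q$ acts on the
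directions at $\xi_0$ by $z\mapsto\tilde a^qz+1$. Here $\tilde a^q$ is either $1$ or not a root
of unity, so the orbit of $0$ is infinite. Hence the $W_n$ are distinct directions at points of
$\cO$, and $f(W_n)=W_{n+1}$ for $n\ne0$.

The critical values $M(\pm2)$ lie in $W_1$, whose preimage is the annulus $\{1/r<|z|<r\}$. On
$E=\Pb\setminus W_1$ there are two inverse branches,
\[
g_0:E\to\{|z|\ge r\},\qquad g_1=1/g_0:E\to\{|z|\le1/r\}.
\]
In particular $f(W_0)=\Pb$. Every neighborhood of $\xi_0$ contains some $W_{-nq}$ with $n\ge0$,
so $\cO\subset J(f)$. This orbit is indifferent because $C\subset W_0$.

The sets $Z_j=B_j\setminus\bigcup_{n\ge1}W_n$ are compact and connected. The complement of their
union $Z$ is open and forward invariant, so $J(f)\subset Z$. We have $g_0(Z_j)\subset Z_{j-1}$ and
$g_1(Z_j)\subset Z_0$. Consider the directed graph on $\ZZ/q\ZZ$ with an edge $(0,j)$ from $j-1$
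to $j$ and an edge $(1,j)$ from $0$ to $j$, for each $j$. Label the set $g_\epsilon(Z_j)$ by the
edge $(\epsilon,j)$. These $2q$ compact sets partition $f^{-1}(Z)$, so every orbit that stays in
$Z$ follows an infinite path $\gamma$. The points that follow $\gamma$ form a set $K(\gamma)$,
which is a nested intersection of compact connected sets. Each of these contains an iterated
preimage of a point of $\cO$. So $K(\gamma)$ is connected and meets $J(f)$.

For $y\in Z_j\cap\HH$ put $\delta(y)=\dist(y,\xi_j)$. Then $\delta(g_0(y))=\delta(y)$, and
\[
\delta(g_1(y))=\dist(g_0(y),\iota(\xi_0))=\dist(g_0(y),\xi_0)+2\log r\ge\delta(y)+2\log r.
\]
If $\gamma$ has infinitely many edges with $\epsilon=1$, it follows that $K(\gamma)$ misses $\HH$
and is a single rigid point. If $\gamma$ has no such edge, then
$K(\gamma)=B_j\setminus\bigcup_{n\in\ZZ}W_n$ for some $j$. This set consists of $\xi_j$ and of
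directions that never enter $W_0$, which therefore lie in $F(f)$. Every other $K(\gamma)$ is a
copy of such a set under inverse branches. So each $K(\gamma)$ contains exactly one Julia point.
The itinerary is thus a homeomorphism from $J(f)$ onto the shift of paths, and $J(f)\cap\HH$ is
the grand orbit of $\cO$.

We have also shown that every Fatou component eventually maps onto $U_0$, or onto a direction
$D\subset B_j$ at some $\xi_j$ with $f^n(D)=M^n(D)$ for all $n$. Such a direction lies in the
basin of $\cO$ unless it is periodic under $M$. The map $z\mapsto\tilde a^qz+1$ has no finite
periodic point if $q\ge2$. If $q=1$ it has at most one, and that point is fixed. Finally, the
preimage of $W_1$ is an annulus, and every other component is pulled back by $g_0$ and $g_1$. So
all iterated preimages of $D$ are balls or annuli.
\end{proof}

\section{Maps with a repelling periodic orbit in $\HH$}\label{s:rep}

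Throughout this section $f$ is as in~\eqref{e:II} with $r=1$, so that $q\ge2$. We build a
simplicial tree whose closure is $\widehat{J(f)}$, and then determine which of its ends lie in
$\HH$.

\subsection{The basics}\label{ss:basics}
For $w\in\CC$ let $D(w)\subset B_0$ be the direction at $\xi_0$ with residue $w$. If $w\ne0$, then
$z+1/z$ maps $D(w)$ onto $D(w+1/w)$. By Lemma~\ref{l:affine}, the next $q$ images of $D(w)$ are
directions in $B_1,\dots,B_{q-1},B_0$, and
\[
f^q(D(w))=D(R(w)),\qquad R(w)=w+1/w+\tilde b_q.
\]
So $T_{\xi_0}f^q=R$, a quadratic map with a multiple fixed point at $\infty$. The return maps at
the other points of $\cO$ are conjugate to $R$, since $f$ has degree one at those points. Hence
$\cO$ is repelling and lies in $J(f)$.

By Fatou's theorem, a complex rational map of degree at least two with a multiple fixed point has
a critical point with infinite orbit~\cite[\S10]{Mil06}. After conjugating by $z\mapsto-z$ if
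necessary, we assume that $-1$ has infinite orbit under $R$. This orbit avoids $0$, so the critical
point $-1$ of $f$ never enters $U_0$. We write $\omega=1$ for the other critical point of $f$.

\subsection{The tree}\label{ss:tree}
Put $\cA_n=f^{-n}(\cA_0)$ and $\cA=\bigcup_n\cA_n$. This is an increasing union. By
Lemma~\ref{l:affine} and the formula for $f^q(D(w))$,
\begin{equation}\label{e:miss}
\cA\cap U_0=\cA_0\cap U_0,\qquad\text{and}\qquad
\cA\cap D(w)=\emptyset\ \text{ if the $R$-orbit of $w$ avoids $0$.}
\end{equation}
Each $\cA_n$ contains the point $\xi_1$ of $V$. By Section~\ref{ss:quad} and induction,
$\cA_{n+1}$ consists of two copies of $\cA_n$ glued along $V\cap\cA_n$. So $\cA_n$ is a finite
tree, and $f^n$ maps its leaves into $\cO$. Let $\pi_n:\Pb\to\cA_n$ be the retraction. Components
of $\Pb\setminus\cA_{n+1}$ map onto components of $\Pb\setminus\cA_n$, so
\begin{equation}\label{e:pi}
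f\circ\pi_{n+1}=\pi_n\circ f.
\end{equation}

If the orbit of $\omega$ enters $U_0$, its part in $U_0$ is projected by $\pi_0$ onto a periodic
orbit. Let $\Sigma\subset\cA_0\cap U_0$ be the convex hull of that periodic orbit. If the orbit of
$\omega$ does not enter $U_0$, let $\Sigma=\{\vartheta\}$. The {\sf vertices} of $\cA$ are the
points that eventually map to $\cO$, to $\vartheta$, or to an endpoint of $\Sigma$.

By~\eqref{e:miss} we have $C\cap\cA_n=[\xi_0,\pi_n(\omega)]$, and by~\eqref{e:pi} the point
$\pi_n(\omega)$ is a vertex. So the gluing above is along edges. Thus $\cA$ is a simplicial tree,
and $f$ maps edges affinely onto edges. An edge is {\sf critical} if it lies in $C$. Writing $|e|$
for length, we have
\[
|f(e)|=2|e|\ \text{ if $e$ is critical,}\qquad |f(e)|=|e|\ \text{ otherwise.}
\]

We hang the tree from $\vartheta$. An edge $e$ is {\sf above} a point $y$, and $y$ is {\sf below}
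$e$, if $e\subset[\vartheta,y]$. The same words compare two distinct edges. The {\sf level} of $e$
is the least $n$ with $e\subset\cA_n$. Levels do not decrease as we go down, and $f$ lowers every
positive level by one. The critical edges are the edges of positive level above $\omega$.

\begin{lemma}\label{l:above}
For every $y\in\Pb$, the map $f$ is an order preserving bijection from the edges of level at least
$2$ above $y$ onto the edges of level at least $1$ above $f(y)$.
\end{lemma}

\begin{proof}
These are the edges in $[\pi_1(y),y]$ and in $[\pi_0(f(y)),f(y)]$. By~\eqref{e:pi} it suffices to
show that $f$ is injective on the first arc. An arc joining two points exchanged by $\iota$ meets
$C$ in a single interior point. But $[\vartheta,y]$ meets $C$, if at all, in a segment starting at
$\xi_0$. This point $\xi_0\in\cA_1$ is not interior to $[\pi_1(y),y]$.
\end{proof}

An {\sf end} is a point of $\overline{\cA}\setminus\cA$. An end $y$ is the limit of $\pi_n(y)$, so
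it has infinitely many edges above it and is determined by them. Since $f$ is open,
$\overline{\cA}$ is totally invariant, and so is the set of ends.

\begin{lemma}\label{l:julia}
The Julia set consists of the grand orbit of $\cO$ and the ends. If $y$ is an end, then every
$\pi_n(y)$ is in the grand orbit of $\cO$. Moreover $\widehat{J(f)}=\overline{\cA}$.
\end{lemma}

\begin{proof}
By~\eqref{e:miss}, $U_0$ contains no end. So $f^n(\pi_n(y))=\pi_0(f^n(y))\in\cO$ for every end $y$,
and hence $y\in J(f)$. A point of $\cA$ outside the grand orbit of $\cO$ eventually enters $U_0$.
The complement of $\overline{\cA}$ is open and invariant, so it lies in $F(f)$. The last claim
holds because the leaves of $\cA_n$ are Julia points.
\end{proof}

\subsection{Ends at finite distance}
Let $\kappa=\lim\pi_n(\omega)$, so that $C\cap\overline{\cA}=[\xi_0,\kappa]$. The following result
is the main step toward Theorems~\ref{t:1} and~\ref{t:2}.

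\begin{proposition}\label{p:key}
If an end $x$ lies in $\HH$, then $\kappa$ is a periodic end and $x$ eventually maps to $\kappa$.
\end{proposition}

The proof uses two lemmas about first returns. For both we assume that $\kappa$ is an end and fix
a critical edge $c$.

Let $y$ be an end below $c$, and let $0=t_0<t_1<\cdots$ be the times, possibly finite in number, at
which its orbit is below $c$. By Lemma~\ref{l:above} there is a unique edge $e_k(y)$ above $y$ with
$f^{t_k}(e_k(y))=c$. These are all the iterated preimages of $c$ above $y$, listed from top to
bottom. The {\sf word} of $y$ is the sequence whose $k$-th letter is the edge $f^{t_{k-1}}(e_k(y))$,
for $k\ge1$. Thus $e_k(y)$ determines the first $k$ letters, and passing from $y$ to $f^{t_1}(y)$
deletes the first letter.

\begin{lemma}\label{l:prefix}
Suppose that $f^j(e_k(y))$ is critical, where $0\le j<t_k$. Then $j=t_i$ for some $i<k$, and the
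letters of $y$ in positions $i+1,\dots,k$ form a prefix of the word of $\kappa$.
\end{lemma}

\begin{proof}
This edge is above both $\kappa$ and $f^j(y)$. Its level exceeds that of $c$, so it is below $c$.
Hence $j=t_i$ for some $i<k$, and the edge is $e_{k-i}(f^j(y))=e_{k-i}(\kappa)$.
\end{proof}

\begin{lemma}\label{l:const}
If the word of $\kappa$ is an infinite constant word $\sigma\sigma\sigma\cdots$, then no other end
has this word. In particular $\kappa$ is periodic.
\end{lemma}

\begin{proof}
Let $f^t(\sigma)=c$. By Lemma~\ref{l:prefix}, none of $f(\sigma),\dots,f^{t-1}(\sigma)$ is critical.
The points below any one of these edges form a connected set that misses $C$, so $f$ is injective
there. Hence two edges below $\sigma$ with the same image under $f^t$ have the same image under $f$.

We show that $e_k(y)=e_k(\kappa)$ for every end $y$ with word $\sigma\sigma\sigma\cdots$. This is
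clear for $k=1$. If it holds for $k$, then $f^t$ maps both $e_{k+1}(y)$ and $e_{k+1}(\kappa)$ to
$e_k(\kappa)$. So these two edges have the same image under $f$. As the second is critical, they are
equal. Thus $y=\kappa$. This applies in particular to $y=f^t(\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
For an edge $e$, let $e^*$ be the first critical edge among $e,f(e),f^2(e),\dots$. Then
$|e|=|e^*|$. If there is no such edge, then $|e|$ is the length of an edge of $\cA_0$. The edges
above $x$ have finite total length. So $e^*$ exists for all but finitely many of them, and takes
infinitely many values. Each value is above an iterate of $x$. Therefore $\kappa$ is an end, and the
orbit of $x$ passes below every critical edge. It does so infinitely often, because the same argument
applies to each iterate of $x$.

{\sf Case 1.} {\em For some $c$, the word of $\kappa$ is empty or is $\sigma\sigma\sigma\cdots$.}
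Replace $x$ by an iterate below $c$. Its word is infinite. If its $k$-th letter does not occur in the
word of $\kappa$, then $e_k(x)^*=c$ by Lemma~\ref{l:prefix}, and so $|e_k(x)|=|c|$. This can happen
for only finitely many $k$. Hence the word of $\kappa$ is not empty, and an iterate of $x$ has the
word $\sigma\sigma\sigma\cdots$. Lemma~\ref{l:const} gives the conclusion.

{\sf Case 2.} {\em There is no such $c$.} Then the word of $\kappa$ is infinite for every $c$. Indeed,
if it were finite, only finitely many of $f(\kappa),f^2(\kappa),\dots$ would be below $c$, and none
would equal $\kappa$. A low enough critical edge would then give the empty word.

So for each $c$ the word of $\kappa$ begins with $\sigma^k\tau$, where $k\ge1$ and $\tau\ne\sigma$.
No nonempty proper suffix of $\sigma$ or of $\sigma^k\tau$ is a prefix of this word. By
Lemma~\ref{l:prefix}, the two critical edges $e=e_1(\kappa)$ and $e=e_{k+1}(\kappa)$ satisfy
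$f(e)^*=c$. Call them the children of $c$. Each has length $|c|/2$. Distinct edges have distinct
children, and the top critical edge $c_0$ is not a child. The total length $L$ of the critical edges
therefore satisfies
\[
L\ge|c_0|+\sum_c\Bigl(\frac{|c|}2+\frac{|c|}2\Bigr)=|c_0|+L,
\]
so $L=\infty$.

Now, for each critical edge $c$, let $t\ge0$ be the first time at which $f^t(x)$ is below $c$. Let $e$
be the edge above $x$ with $f^t(e)=c$. An earlier critical iterate of $e$ would be below $c$,
contradicting the choice of $t$. So $e^*=c$. Distinct edges $c$ thus give distinct edges above $x$, of
the same lengths. Hence $\dist(\vartheta,x)\ge L=\infty$, and Case 2 cannot occur.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:1} and~\ref{t:2}}
The alternatives in each theorem exclude one another. Proposition~\ref{p:attr} gives case (1) of both
theorems. Proposition~\ref{p:indiff} gives case (2) of Theorem~\ref{t:1}, and cases (2) and (3) of
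Theorem~\ref{t:2}. It remains to treat $r=1$.

If $\kappa$ is not a periodic end, then $J(f)\cap\HH$ is the grand orbit of $\cO$, by
Lemma~\ref{l:julia} and Proposition~\ref{p:key}. With Section~\ref{ss:basics}, this is
Theorem~\ref{t:1}(3).

Suppose that $\kappa$ is a periodic end, with orbit $\cO'$ and period $q'$. A periodic critical point
is not in $J(f)$, so $\kappa\in\HH$. Then $J(f)\cap\HH$ is the union of the grand orbits of $\cO$ and
$\cO'$. Since $\kappa$ is the only end in $C$, the map $f^{q'}$ has degree $2$ at $\kappa$, and $\cO'$
is a repelling orbit of type II points. At a point of $\cO'$ exactly one direction meets $\cA$. The
others are components of $\Pb\setminus\overline{\cA}$, and they map onto such components. So that one
direction is totally invariant under the tangent return map, which is therefore conjugate to a
quadratic polynomial. Finally, $\kappa\in D(1)$ first returns to $B_0$ at time $q$, so $q'\ge q$.
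Equality would give $R(1)=1$, and then $D(1)$ would miss $\cA$ by~\eqref{e:miss}. This proves
Theorem~\ref{t:1}(4).

A Fatou component that meets $\cA$ eventually maps onto $U_0$. Any other is a component of
$\Pb\setminus\overline{\cA}$, and hence a direction at a point of $J(f)\cap\HH$. So it is an open
ball, and its iterates are eventually directions at points of $\cO$ or of $\cO'$. By
Section~\ref{ss:julia}, it lies in the basin of that orbit or is eventually periodic, with period at
least $q\ge2$. This completes the proof of Theorem~\ref{t:2}. \qed

\section{Quadratic laminations and trees}\label{s:lam}

In this section we recall the model of~\cite{Kiw} and isolate the combinatorial structure that it
shares with $\cA$. We identify $\RZ$ with the unit circle and write $m_2(t)=2t$. A {\sf chord} is a
hyperbolic geodesic of the unit disk together with its endpoints.

\subsection{Abstract $\alpha$-laminations and their trees}
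An {\sf abstract $\alpha$-lamination} is an equivalence relation $\lambda$ on $\RZ$, with finite and
pairwise unlinked classes, that has two further properties. First, $m_2$ maps each class $P$ onto a
class, and whenever $(s,t)$ is a complementary arc of $P$, the arc $(2s,2t)$ is a complementary arc of
$m_2(P)$. Second, there is a nontrivial class $\Theta_0=m_2(\Theta_0)$ onto which every nontrivial
class eventually maps. The class $\Theta_0$ has a rotation number $p/q$.

Let $z^2+c$ be in the $p/q$-limb of the Mandelbrot set. Its {\sf $\alpha$-lamination} identifies the
angles of rays that land at a common iterated preimage of the $\alpha$ fixed point. Let $\lambda_*$ be
the $\alpha$-lamination of the center of this limb.

Put $\Theta_n=m_2^{-n}(\Theta_0)$. Inside the unit disk, draw the hyperbolic convex hull of each
$\lambda$-class in $\Theta_n$. Outside the disk, do the same for each $\lambda_*$-class in $\Theta_n$.
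(The outside picture is the image under $1/z$ of the inside picture for the center of the
$-p/q$-limb.) The components of the union of these polygons are the {\sf black vertices} of level $n$.
The components of its complement in the Riemann sphere are the {\sf white vertices}. They are called
$\Gamma$-vertices and $Y$-vertices in~\cite{Kiw}. Joining adjacent vertices gives the dual tree
$\cT^{(n)}(\lambda)$. The {\sf trace} of a vertex is its intersection with the circle.

There are two simplicial maps from $\cT^{(n+1)}(\lambda)$ to $\cT^{(n)}(\lambda)$. The map $\pi$ sends
a vertex to the vertex that contains it, and the map $m_2$ doubles traces. The model
$\cT^\infty(\lambda)$ is the inverse limit under $\pi$, with the map induced by $m_2$. For the
laminations we need, Lemma~\ref{l:model} shows that all this is well defined.

\subsection{Construction of laminations by pullback}
It suffices to use the $1/q$-limb. Let $N=2^q-1$. Then $\Theta_0=\{2^j/N\}$, and we put $I=(1/N,2/N)$.
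For $\theta\in I$, the diameter joining $\theta/2$ to $\theta/2+1/2$ separates $\Theta_0$ from
$\Theta_0+1/2$. Define $\lambda(\theta)$ recursively, starting from the class $\Theta_0$. If a class
$P$ contains $\theta$, then $m_2^{-1}(P)$ is one class. Otherwise the diameter divides $m_2^{-1}(P)$
into two classes. Angles outside $\bigcup\Theta_n$ form trivial classes. Since $m_2$ preserves cyclic
order on each half circle, $\lambda(\theta)$ is an abstract $\alpha$-lamination.

We use two classical facts about complex quadratic polynomials~\cite{DH,Poi}.
\begin{enumerate}
\item[(L1)] If $\theta\in I\cap\bigcup\Theta_n$, then $\lambda(\theta)$ is an $\alpha$-lamination.
\item[(L2)] If $\theta\in I$ and $(1/N,\theta]$ misses $\Theta_n$, then $\lambda(\theta)$ and
$\lambda_*$ agree on $\Theta_n$.
\end{enumerate}
In (L1) the polynomial is the landing point of the parameter ray of angle $\theta$. Its rays of angles
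$\theta/2$ and $\theta/2+1/2$ land at the critical point. In (L2) the rays of angles $1/(2N)$ and
$1/(2N)+1/2$ land on the boundary of the critical Fatou component and can be joined through it. In
both cases the two rays cut the plane into halves on which the polynomial is injective, and this gives
the pullback rule.

\begin{lemma}\label{l:persist}
Let $\theta,\theta'\in I$, and let $P$ be a nontrivial class of $\lambda(\theta)$. If the polygons of
$m_2^k(P)$, $k\ge1$, all miss the chord from $\theta$ to $\theta'$, then $P$ is a class of
$\lambda(\theta')$.
\end{lemma}

\begin{proof}
This is clear for $\Theta_0$. By induction we may assume that $m_2(P)$ is a class of both laminations.
It lies in one of the two open arcs bounded by $\theta$ and $\theta'$. So the two diameters divide its
preimage in the same way.
\end{proof}

\subsection{Folded trees}

\begin{definition}
A {\sf folded tree} is a simplicial tree $X$, with vertices colored alternately black and white, and a
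color preserving simplicial map $f:X\to X$, such that the following hold.
\begin{enumerate}
\item There is a star $X_0$ with black center whose $q$ leaves $\xi_0,\dots,\xi_{q-1}$ are permuted
cyclically by $f$. The sets $X_n=f^{-n}(X_0)$ are finite subtrees that exhaust $X$.
\item The map $f$ is the quotient by a simplicial involution $\iota$. Its fixed set $C$ is a point, a
segment or a ray, which starts at $\xi_0$ and meets $X_0$ only there.
\end{enumerate}
We put $V=f(C)$ and define $v_n$ by $V\cap X_n=[\xi_1,v_n]$. Levels are defined as before.
\end{definition}

Condition (2) has a local form.
\begin{enumerate}
\item[(F1)] An edge at $f(x)$ has two lifts at the vertex $x$ if $f(x)$ lies in $V$ and the edge does
not. Otherwise it has one lift.
\end{enumerate}
The levels also grow in a simple way.
\begin{enumerate}
\item[(F2)] An edge of $X_{n+1}$ at a black vertex of $X_n$ lies in $X_n$. A white vertex of $X_{n+1}$
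that is not in $X_n$ is a leaf of $X_{n+1}$.
\end{enumerate}
Indeed, (F2) holds for $X_1=X_0\cup\iota(X_0)$. It passes to preimages by (F1), because a leaf other
than $\xi_1$ that lies in $V$ has its edge in $V$. So $X_{n+1}$ is obtained from $X_n$ by attaching
stars with black centers at white vertices.

Consider forward invariant subtrees of two folded trees that contain the initial stars. By a
{\sf conjugacy} between them we mean a simplicial isomorphism that commutes with the dynamics and sends
each $\xi_j$ to its counterpart. A conjugacy preserves colors and levels.

\begin{lemma}\label{l:extend}
Let $X$ and $X'$ be folded trees and let $n\ge1$. Let $h:S\to S'$ be a conjugacy, with $S\subset X_n$
and $S'\subset X_n'$, such that $v_{n-1}\in S$ and $h(v_{n-1})=v'_{n-1}$. Then $h$ extends to a
conjugacy $X_n\to X'_n$.
\end{lemma}

\begin{proof}
If $S\ne X_n$, there is an edge $e$ of least level outside $S$ that has an endpoint $x$ in $S$. Then
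$f(e)\subset S\cap X_{n-1}$. Since $h$ matches $V\cap X_{n-1}$ with $V'\cap X'_{n-1}$, property (F1)
shows that $f(e)$ has as many lifts at $x$ as $h(f(e))$ has at $h(x)$. The lifts in $S$ correspond
under $h$ to those in $S'$. So some lift at $h(x)$ is outside $S'$, and we send $e$ to it. Repeat until
$S=X_n$. Then $S'=X'_n$, since otherwise the same step would extend $h^{-1}$.
\end{proof}

\subsection{The tree of $\lambda(\theta)$}

\begin{lemma}\label{l:model}
Let $\theta\in I$. The trees $\cT^{(n)}(\theta)=\cT^{(n)}(\lambda(\theta))$ are the levels of a folded
tree $\cT(\theta)$ with map $m_2$, and the maps $\pi$ are the retractions. The leaf $\xi_1$ is the
vertex of level $0$ with trace $I$, and $v_n$ is the vertex of level $n$ that contains $\theta$. At the
level where a white vertex first appears, it contains every chord between two points of its trace.
\end{lemma}

\begin{proof}
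An {\sf arc of level $n$} is a component of the circle minus $\Theta_n$. A {\sf gap} is a component of
the inside or of the outside of the circle, minus the polygons.

{\em Outside classes.} If $K$ is an arc of level $n$, then $K\cap\Theta_{n+1}$ is empty or is a single
$\lambda_*$-class. For $n=0$, the class $\Theta_0+1/2$ lies in the longest arc. For $n\ge1$, the arc
$K$ maps bijectively onto an arc of level $n-1$. It lies on one side of the diameter through $1/(2N)$,
whose endpoints are in $\Theta_1$. So the claim follows by induction from (L2).

{\em Inclusions.} Let $Y$ be a white vertex of level $n$. Call an arc of level $n+1$ {\sf outer} if it
has an endpoint in $\Theta_n$. We claim that the outer arcs in $Y$ all lie in one white vertex $Y^+$ of
level $n+1$. Two of them in the same arc $K$ of level $n$ are joined outside the disk, by going around
the polygon of $K\cap\Theta_{n+1}$. Two of them that end on the same black vertex of level $n$ are
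joined by following its boundary. These two moves connect all the outer arcs in $Y$, because the circle
meets every complementary component of $Y$ and passes between them along arcs of level $n$.

So $Y\mapsto Y^+$, with the identity on black vertices, embeds $\cT^{(n)}(\theta)$ in
$\cT^{(n+1)}(\theta)$, and $\pi$ is the retraction. A new white vertex of level $n+1$ contains no outer
arc. Each of its arcs therefore joins consecutive points of a $\lambda_*$-class, and is the only arc of
its outside gap. So the trace of this vertex is that of a single inside gap, which is convex. The same
is clearly true at level $0$. This proves the last assertion.

{\em Dynamics.} A black trace is a maximal chain of inside and outside classes. A white trace is a
maximal chain of arcs linked by gaps. Doubling maps arcs of level $n+1$ onto arcs of level $n$, and
classes onto classes. It also maps the arcs of a gap onto the arcs of a gap, because it preserves
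consecutive points of classes. The picture of level $n+1$ is invariant under $\iota(z)=-z$. Hence $m_2$
identifies $\cT^{(n)}(\theta)$ with the quotient of $\cT^{(n+1)}(\theta)$ by $\iota$.

Every edge of $\cT^{(n)}(\theta)$ can be labelled by a pair $(t,\pm)$ with $t\in\Theta_n$. It joins the
black vertex of $t$ to the white vertex containing the arc on the indicated side of $t$. The inclusions
preserve labels and $m_2$ doubles them. So $m_2$ is defined on the union $\cT(\theta)$, it rotates the
star $\cT^{(0)}(\theta)$, and $m_2^{-n}(\cT^{(0)}(\theta))=\cT^{(n)}(\theta)$.

{\em The fixed set.} At level $n+1$, the involution fixes the vertices containing $0$ and $\infty$, and
hence the segment between them. Any other fixed vertex is connected and symmetric about the origin. It
separates $0$ from $\infty$, so it lies on this segment. The vertex containing $0$ contains the
diameter through $\theta/2$, so it maps to the vertex containing $\theta$. In the same way, by (L2),
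the vertex containing $\infty$ maps to the vertex containing the angles just above $1/N$, which is
$\xi_1$.
\end{proof}

\section{Topological model}\label{s:model}

We now show that every folded tree comes from a lamination, and deduce Theorem~\ref{t:3}.

\begin{proposition}\label{p:real}
Every folded tree $X$ is conjugate to $\bigcup_n\cT^{(n)}(\lambda)$ for an abstract $\alpha$-lamination
$\lambda$. If some $v_n$ is black, then $\lambda$ can be chosen to be an $\alpha$-lamination.
\end{proposition}

\subsection{Finite levels}

\begin{lemma}\label{l:finite}
For every $n$ there are $\theta\in I$ and a conjugacy $h:X_n\to\cT^{(n)}(\theta)$ with
$\theta\in h(v_n)$.
\end{lemma}

\begin{proof}
We say that such a pair $(\theta,h)$ realizes level $n$. Any $\theta\in I$ realizes level $0$. Let
$n\ge1$ and assume that all lower levels are realized. Put $v=v_{n-1}$, and let $\ell$ be the least
level with $v\in X_\ell$. Then $v_\ell=v$. Let $(\theta,h)$ realize level $\ell$. If $v$ is black, then
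$v_n=v$ by (F2), and $\theta$ lies in $h(v)$ at all later levels. In that case Lemma~\ref{l:extend}
finishes the proof.

Suppose that $v$ is white, and let $Y$ be the region $h(v)$ at level $\ell$. Its trace lies in $I$. By
Lemmas~\ref{l:model} and~\ref{l:persist}, all angles in this trace give the same classes in
$\Theta_\ell$. So we may move $\theta$ so close to an endpoint of an arc of $Y$ that no point of
$\Theta_n$ lies between them or at $\theta$. If $\ell=0$, we use the endpoint $1/N$. Now $\theta$ lies
in the vertex $h(v)$ at all levels from $\ell$ to $n$. By Lemma~\ref{l:extend}, $h$ extends to a
conjugacy $X_n\to\cT^{(n)}(\theta)$. If $v_n=v$, we are done.

Otherwise, by (F2), $v_n$ lies in a star of level $n$ attached at $v$. Let $u$ be its black center.
Choose $\theta'$ in the trace of $h(v_n)$ at level $n$. Then $\theta'\in Y$. We show that $\theta'$
realizes level $n$.

{\sf Case 1: $\ell=0$.} By (L2), the inside and outside classes in $\Theta_n$ agree. So each white
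trace of level $n-1$ is that of a single inside gap. Both $\theta$ and $\theta'$ lie in $h(v)$ at level
$n-1$, so the chord between them misses all polygons of that level. By Lemma~\ref{l:persist},
$\lambda(\theta)$ and $\lambda(\theta')$ agree on $\Theta_n$. Thus $(\theta',h)$ realizes level $n$.

{\sf Case 2: $\ell\ge1$.} The angles $\theta$ and $\theta'$ have the same tree $\cT^{(\ell)}$. Call a
black vertex of $\cT(\theta)$ or of $\cT(\theta')$ {\sf near} if it is adjacent to a vertex of
$\cT^{(\ell)}$. The forward images of a near vertex are adjacent to vertices of $\cT^{(\ell-1)}$. Since
$h(v)$ is not in $\cT^{(\ell-1)}$, these images miss the region $Y$, and hence the chord from $\theta$
to $\theta'$. By Lemma~\ref{l:persist}, a near vertex for either angle is a black vertex for the other.

It is also near for the other angle. If it were not, a near vertex for that angle, of level greater
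than $\ell$, would separate it from $\Theta_0$ in the sphere. This separating vertex would belong to
both trees, which is impossible.

A near vertex outside $\cT^{(\ell)}$ is attached at the white vertex of level $\ell$ that contains it,
and the dynamics on its edges is given by their labels. So the union of $\cT^{(\ell)}$ with the stars
of the near vertices is the same for $\theta$ and $\theta'$, dynamics included.

Let $S\subset X_n$ be the union of $X_\ell$ with the stars of $u,f(u),f^2(u),\dots$. This is a forward
invariant subtree containing $v_n$, and $h$ maps it into that common union. So $h|_S$ is also a
conjugacy onto a subtree of $\cT^{(n)}(\theta')$. For either angle, the vertex $h(v_n)$ of level $n$ is
$h(u)$ or is a leaf attached to $h(u)$. In the second case it is a whole complementary component of
$h(u)$. Hence $h(v_n)$ is the vertex of $\cT^{(n)}(\theta')$ that contains $\theta'$, and $h(v)$ is the
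one of level $n-1$. Lemma~\ref{l:extend} now extends $h|_S$ to a conjugacy $X_n\to\cT^{(n)}(\theta')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:real}]
Consider the pairs formed by the restriction to $\Theta_n$ of some $\lambda(\theta)$ and a conjugacy
$X_n\to\cT^{(n)}(\theta)$. For each $n$ there are finitely many, and by Lemma~\ref{l:finite} there is
at least one. A pair of level $n+1$ restricts to a pair of level $n$. By K\"onig's lemma there is an
infinite compatible sequence of pairs. The union of their relations, with trivial classes elsewhere, is
an abstract $\alpha$-lamination, since each axiom can be checked at a finite level.

If $v_n$ is black, let $(\theta,h)$ realize level $n$. Then $\theta\in\Theta_n$, and $V$ ends at $v_n$
and at $h(v_n)$ in the two trees. So Lemma~\ref{l:extend} extends $h$ through all levels. By (L1),
$\lambda(\theta)$ is an $\alpha$-lamination.
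\end{proof}

\subsection{Proof of Theorem~\ref{t:3}}
Propositions~\ref{p:attr} and~\ref{p:indiff} give cases (1) and (2). Let $f$ be as in
Section~\ref{s:rep}. By Lemma~\ref{l:julia}, $\widehat{J(f)}=\overline{\cA}$, and this set is totally
invariant.

Color the grand orbit of $\cO$ white, and collapse each component of $\bigcup_nf^{-n}(\Sigma)$ to a
black vertex. By~\eqref{e:miss}, such a component lies in every $\cA_n$ that it meets. The map $f$
sends components onto components, and an $\iota$-invariant component meets $C$. So the quotient $X$ of
$\cA$ is a folded tree, and its levels $X_n$ are the quotients of the trees $\cA_n$.

The map $y\mapsto(\pi_n(y))_n$ from $\overline{\cA}$ to $\varprojlim\cA_n$ is continuous. It is
injective because $y=\lim\pi_n(y)$, and it is onto by compactness. So it is a homeomorphism, and
by~\eqref{e:pi} it respects the dynamics. Following it by the collapse and by the conjugacy of
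Proposition~\ref{p:real}, we obtain a continuous surjection
\[
\Phi:\widehat{J(f)}\longrightarrow\varprojlim X_n\cong\cT^\infty(\lambda),
\qquad \Phi\circ f=m_2\circ\Phi.
\]

If the orbit of $\omega$ does not enter $U_0$, then $\Sigma=\{\vartheta\}$. Nothing is collapsed, so
$\Phi$ is a homeomorphism. This is case (3)(a).

If the orbit of $\omega$ enters $U_0$, then $f^n(\pi_n(\omega))\in\Sigma$ for large $n$. So $v_n$ is
black for large $n$, and we may take $\lambda$ to be an $\alpha$-lamination. By Lemma~\ref{l:julia},
two distinct Julia points are sent by $\pi_n$, for large $n$, to distinct white vertices. These are not
identified by the collapse. Hence $\Phi$ is injective on the compact set $J(f)$, and it restricts to a
conjugacy of $J(f)$ onto its image. This is case (3)(b). \qed

\end{document}
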